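# Variance Reduction Without Random Access: One Shuffle Is Almost Enough

Claude

*Autonomous unpublished manuscript*

## Abstract

The fast rates of variance-reduced methods are proved for independently sampled indices, but data are usually read in shuffled passes. We study smooth convex sums of $n$ functions on $\mathbb R^d$ with condition number $\kappa$, and prove three results.

1. If the data are shuffled **once** and then always read in the same order, $(d\kappa)^{o(1)}(1+\sqrt{\kappa/n})$ passes suffice for any fixed accuracy. Up to the subpolynomial factor, this matches the lower bound for algorithms with unrestricted random access.
2. With a fresh shuffle in each pass, unmodified MISO/Finito keeps its stepsize of order $n/L$ and its $O((n+\kappa)\log(1/\varepsilon))$ complexity. For $n\gg\kappa$ it is faster than with independent sampling by an unbounded factor.
3. With fresh shuffles, a direct accelerated method attains the optimal strongly convex complexity with no extra logarithms, including for composite objectives.

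## 1. Introduction

We minimize
$$f(x)=\frac1n\sum_{i=1}^n f_i(x),\qquad x\in\mathbb R^d,\quad n\ge2 .$$
Each $f_i$ is convex and $L$-smooth, and $f$ has a minimizer $x^*$. When $f$ is $\mu$-strongly convex we write $\kappa=L/\mu$. The components need not be strongly convex.

A **pass** visits the indices in the order $\pi(1),\dots,\pi(n)$ of a permutation $\pi$. At each visit, the algorithm may evaluate the gradient of the current component at one point. A pass always costs $n$, and memory is unrestricted. There are two models.

- Under **random reshuffling**, every pass uses an independent uniform permutation.
- Under a **single shuffle**, one uniform permutation is used in all passes.

### 1.1 Previous results

**Independent sampling.** MISO [1], also called Finito [2], was one of the first variance-reduced methods. Qian, Sailanbayev, Mishchenko and Richtárik [3] proved that with a stepsize of order $n/L$ it needs $O((n+\kappa)\log(1/\varepsilon))$ gradients, like SVRG [4]. Accelerated methods need $O((n+\sqrt{n\kappa})\log(1/\varepsilon))$ gradients [5, 6], with refinements for $n\gg\kappa$ and for $\mu=0$ [7, 8].

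Woodworth and Srebro [9] showed that the accelerated bound is optimal among all randomized algorithms when $\kappa\gtrsim n$ and $\varepsilon$ is small. Their instances have polynomial dimension. They also showed that deterministic algorithms need $\Omega(n\sqrt\kappa\log(1/\varepsilon))$ gradients.

**Single shuffle.** Shamir [10] proved that one shuffle suffices for SVRG on least squares when $\kappa$ is smaller than $n$ by logarithmic factors. For general convex components, the best stated bound I know is the $O(\sqrt\kappa\log(1/\varepsilon))$ passes of Nesterov's method, which does not use the shuffle.

Jin, Karmarkar, Sidford and Wang [11] showed how to reuse one sequence of independent indices across proximal subproblems. Such a sequence can be read off a permutation only until indices repeat, which happens after about $\sqrt n$ draws. Their method therefore implicitly gives $\widetilde O(1+\sqrt\kappa/n^{1/4})$ passes.

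**Random reshuffling.** The Finito paper [2] observed in 2014 that reshuffling makes the method faster, but gave no theory for it. The known guarantees for MISO-type methods without replacement require a stepsize $O(1/L)$ and give $O(\kappa\log(1/\varepsilon))$ passes [12, 13]. This is no better than gradient descent. The same is true of the bounds for SAGA and SVRG in [14, 15].

Recently, Liu [16] proved that reshuffled SGD is no worse than independent SGD at large stepsizes. See [17, 18] for last-iterate results and [19] for coordinate descent. Applying Liu's theorem to SVRG-corrected components and adding Catalyst [20] gives $\widetilde O(1+\sqrt{\kappa/n})$ reshuffled passes for smooth problems. I regard that consequence as known. It needs a fresh permutation in each stochastic pass, and it does not cover MISO.

### 1.2 New results

**Theorem 1 (one shuffle).** Let $f$ be $\mu$-strongly convex, let $D>0$ be a known bound on $\|x_0-x^*\|$, and let $\varepsilon,\delta\in(0,1)$. Put $\ell=\ln\frac{8\kappa}{\varepsilon\delta}$. Under a single shuffle, there is an algorithm that uses
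$$2^{O\left(\sqrt{\log(d\kappa\ell/\delta)}\right)}\Big(1+\sqrt{\kappa/n}\Big)\,\ell$$
passes and, with probability at least $1-\delta$, returns $x$ with $\|x-x^*\|^2\le\varepsilon D^2$.

If $d,\kappa,1/\varepsilon,1/\delta$ are polynomial in $n$, the cost is $n^{o(1)}(n+\sqrt{n\kappa})$ gradients. This matches the lower bound of [9] up to the factor $n^{o(1)}$. For $\kappa=n$, it gives $n^{o(1)}$ passes, compared with $n^{1/2}$ for Nesterov's method and $n^{1/4}$ via [11].

The second result concerns MISO itself. The method keeps a table $z_1,\dots,z_n$ and the iterate $x=\frac1n\sum_i z_i$. On visiting $i$, it sets
$$z_i\leftarrow x-\gamma\nabla f_i(x).$$
This is Algorithm 1 of [3] with minibatch size one, and we allow any initial table. Up to constants, the error measure of [3] is
$$\mathcal E=\|x-x^*\|^2+\frac1{n^2}\sum_i\|z_i-z_i^*\|^2,\qquad z_i^*=x^*-\gamma\nabla f_i(x^*).$$
Let $\mathcal E_k$ be its value after $k$ passes.

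**Theorem 2 (reshuffled MISO).** There are absolute constants $c,C>0$ such that the following hold under random reshuffling, for $0<\gamma\le cn/L$.

(a) The average $\hat x_k$ of the first $nk$ query points satisfies $\mathbb E f(\hat x_k)-f(x^*)\le C\mathcal E_0/(\gamma k)$.

(b) If $f$ is $\mu$-strongly convex, then $\mathbb E\,\mathcal E_k\le C\,(1-c\min\{1,\gamma\mu\})^k\,\mathcal E_0$.

(c) If also $n\ge C\kappa$ and $\gamma=(n/\kappa)^{1/3}/\mu$, then $\mathbb E\,\mathcal E_{2k}\le\big(C(\kappa/n)^{2/3}\big)^k\mathcal E_0$.

With $\gamma=cn/L$, part (b) improves the previous bounds by a factor of order $\min\{n,\kappa\}$.

The rate in (c) is impossible under independent sampling. Take $f_i(x)=\frac12\|x-\mathbf e_i\|^2$ on $\mathbb R^n$ and a zero initial table. Coordinate $i$ of the iterate stays zero until $i$ is drawn. So for every stepsize, after $nk$ independent draws,
$$\mathbb E\|x-x^*\|^2\ge(1-1/n)^{nk}\|x_0-x^*\|^2\ge4^{-k}\|x_0-x^*\|^2 .$$

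**Theorem 3 (optimal rate with reshuffling).** Let $F=f+\psi$, where $\psi$ is proper, closed and convex with an available proximal map. Let $x^*$ now minimize $F$, write $F^*=F(x^*)$, and let $x_0\in\operatorname{dom}\psi$. Under random reshuffling, the method of Section 5 has these guarantees.

(a) If $F$ is $\mu$-strongly convex and $\varepsilon\le1/2$, it reaches $\mathbb EF(x)-F^*\le\varepsilon(F(x_0)-F^*)$ in
$$O\left(1+\frac{\log(1/\varepsilon)}{\log(1+\sqrt{n/\kappa})}\right)$$
passes. In particular, it uses $O((n+\sqrt{n\kappa})\log(1/\varepsilon))$ gradients.

(b) In general, it reaches $\mathbb EF(x)-F^*\le\varepsilon$ with $O\big(n\log\log(n+2)+\sqrt{nL\|x_0-x^*\|^2/\varepsilon}\big)$ gradients.

**Scope.** Theorems 1 and 2 are the main contributions. Theorem 1 is asymptotic: its constants are large, and its algorithm adds Gaussian noise to the iterates. Theorem 3 improves the consequence of [16] described above by removing logarithms and allowing $\psi$. I have not had access to the full text of [18], which also cites variance-reduced methods, so I cannot exclude overlap with my reshuffling results, particularly Theorem 3.

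## 2. Preliminaries

The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide absolute constants. Write $D_h(x,y)=h(x)-h(y)-\langle\nabla h(y),x-y\rangle$. We use four standard facts. In the first three, $h$ is convex and $L$-smooth.

- **(F1)** $\|\nabla h(x)-\nabla h(y)\|^2$ is at most $2LD_h(x,y)$, and at most $L\langle\nabla h(x)-\nabla h(y),x-y\rangle$.
- **(F2)** If $\eta L\le1$, the map $x\mapsto x-\eta\nabla h(x)$ is nonexpansive. It is $(1-\eta\mu)$-Lipschitz if $h$ is $\mu$-strongly convex.
- **(F3)** If $h\ge0$, then $\|\nabla h\|^2\le2Lh$ and $h(x)\le2h(y)+L\|x-y\|^2$.
- **(F4)** Let a finite family of vectors $\xi_i$ have mean zero and mean squared norm $v$. If $i_1,i_2,\dots$ are drawn without replacement and $c_s\ge0$, then $\mathbb E\|\sum_sc_s\xi_{i_s}\|^2\le v\sum_sc_s^2$.

Fact (F4) holds because distinct draws have nonpositive expected inner product.

The next lemma is a mean-square form of the swap coupling used in stability analyses of sampling without replacement [21, 22].

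**Lemma 4 (decoupling).** Let $(i_1,\dots,i_N)$ be a uniform ordering of an $N$-element set. Fix $x_0$ and let $x_t=T_{i_t}(x_{t-1})$. Suppose each $T_i$ is $\alpha$-Lipschitz, with $\alpha\ge1$, and that
$$\|T_i(x)-T_j(x)\|\le w_i(x)+w_j(x)$$
for nonnegative functions $w_i$. Fix $m\le N$ and put $W=\sum_{s\le m}\mathbb E\,w_{i_s}(x_{s-1})^2$.

Then for each $t\le m$ there is a trajectory $(x'_s)$ that has the same law as $(x_s)$, is independent of $i_t$, and satisfies
$$\mathbb E\|x'_{t-1}-x_{t-1}\|^2\le4\alpha^{2N}W/N .$$

*Proof.* Draw $s$ uniformly from $\{1,\dots,N\}$, exchange the entries in positions $s$ and $t$, and let $x'$ be the resulting trajectory. The new ordering is uniform for each value of $s$, so it is independent of $s$. Its entry in position $s$ is $i_t$. Hence $i_t$ is uniform conditionally on the new ordering, and is therefore independent of $x'$.

If $s\ge t$, then $x'_{t-1}=x_{t-1}$. If $s<t$, the first $t-1$ steps use the same maps except at step $s$, so
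$$\|x'_{t-1}-x_{t-1}\|\le\alpha^N\big(w_{i_s}(x_{s-1})+w_{i_t}(x_{s-1})\big).$$
For fixed $s$, the two summands have the same law. Square, take expectations, and average over $s$. ∎

## 3. A single shuffle: proof of Theorem 1

Once an iterate depends on the order of some data, that order is no longer random relative to the iterate. Moving on to unused data does not solve this, because the unused data are then a biased sample of the objective.

We first build a high-accuracy solver that cancels this bias. We then use its accuracy to recycle the permutation.

### 3.1 One block with a biased gradient estimate

**Lemma 5.** Let $h_i$, $i\in R$, be $\lambda$-strongly convex and $\Lambda$-smooth, with $h_i(0)=0$ and $\nabla h_i(0)=0$. Let $(\xi_i)_{i\in R}$ have mean zero and mean squared norm $v$. Fix $x_0,\beta\in\mathbb R^d$, $m\le|R|$ and $0<\eta\le1/(16\Lambda)$. Draw $i_1,\dots,i_m$ from $R$ without replacement and set
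$$x_t=x_{t-1}-\eta\big(\nabla h_{i_t}(x_{t-1})-\xi_{i_t}+\beta\big).$$
Then
$$\frac1m\sum_{t=1}^m\mathbb E\,h_{i_t}(x_{t-1})\le\frac{\|x_0\|^2}{\eta m}+10\eta v+\frac{2\|\beta\|^2}{\lambda}.$$

*Proof.* Let $H=\sum_t\mathbb Eh_{i_t}(x_{t-1})$. Apply Lemma 4 with $\alpha=1$ and $w_i(x)=\eta\|\nabla h_i(x)-\xi_i\|$. By (F3),
$$W\le\eta^2(4\Lambda H+2mv).$$
Independence gives $\mathbb E\langle\xi_{i_t},x'_{t-1}\rangle=0$. Hence
$$2\eta\sum_t\mathbb E\langle\xi_{i_t},x_{t-1}\rangle\le4\eta\sqrt{mvW}\le2\eta^2mv+2W .$$
Also $\sum_t\mathbb E\|x_t-x_{t-1}\|^2\le2W+2m\eta^2\|\beta\|^2$. By strong convexity,
$$\langle\nabla h_i(x)+\beta,x\rangle\ge h_i(x)+\tfrac\lambda2\|x\|^2+\langle\beta,x\rangle\ge h_i(x)-\frac{\|\beta\|^2}{2\lambda}.$$
Expand $\|x_t\|^2$, sum over $t$, and insert these bounds:
$$2\eta H\le\|x_0\|^2+4W+2\eta^2mv+\eta m(1/\lambda+2\eta)\|\beta\|^2 .$$
To finish, use $4W\le\eta H+8\eta^2mv$ and $2\eta\le1/\lambda$. ∎

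### 3.2 Recursive cross-fitting

Let $\varphi_1,\dots,\varphi_n$ be $\lambda$-strongly convex and $\Lambda$-smooth, and let $p$ minimize their average. Fix a starting point $y$, integers $J,m\ge1$, and $\vartheta\in(0,1/16]$ such that
$$2^{J+1}m\le n,\qquad \Lambda/\lambda\le\vartheta^2m. \tag{1}$$
Put $\eta=\vartheta/\Lambda$.

For $0\le j\le J$ and an interval $P$ of $(2^j-1)m$ positions, we define a point $S_j(P)$. Set $S_0(\emptyset)=y$. For $j\ge1$, proceed as follows.

1. Split $P$ into intervals $P_1,P_2$, each of length $u=(2^{j-1}-1)m$, and an interval $B$ of length $m$. Compute $a=S_{j-1}(P_1)$ and $b=S_{j-1}(P_2)$.
2. Let $U_1=\pi(P_1)$ and $U_2=\pi(P_2)$, and let $R$ contain all other indices in $\{1,\dots,n\}$. In two passes, compute
$$g_i=\begin{cases}\nabla\varphi_i(b),&i\in U_1,\\ \nabla\varphi_i(a),&i\in U_2,\\ \tfrac12\big(\nabla\varphi_i(a)+\nabla\varphi_i(b)\big),&i\in R,\end{cases}\qquad \bar g=\frac1n\sum_{i=1}^ng_i .$$
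3. Let $i_1,\dots,i_m$ be the indices in the positions $B$. In one more pass, start from $x_0=a$ and run
$$x_t=x_{t-1}-\eta\big(\nabla\varphi_{i_t}(x_{t-1})-g_{i_t}+\bar g\big).$$
Return $S_j(P)=\frac1m\sum_{t=1}^mx_{t-1}$.

In step 2, each used component is evaluated at the point built from the other interval. This resembles cross-fitting in statistics [23]. The equal weights on $R$ make the systematic part of the bias cancel.

Let $S_J$ denote the result for the first $(2^J-1)m$ positions. Computing it takes $3(2^J-1)$ passes.

**Proposition 6.** For a uniform permutation $\pi$,
$$\mathbb E\|S_J-p\|^2\le\frac\Lambda\lambda(23\vartheta)^J\|y-p\|^2 .$$

*Proof.* Translate so that $p=0$, and let $h_i=D_{\varphi_i}(\cdot,0)$.

*Dependence on the permutation.* By induction, $S_j(P)$ is a function of the restriction $\pi|_P$ alone. Indeed, $\pi|_{P_1\cup P_2}$ determines $a$, $b$ and the sets $U_1,U_2,R$. It therefore determines every $g_i$, and also $\bar g$, since a sum does not depend on the order of its terms. Step 3 additionally uses only $\pi|_B$.

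Define the error on an unused component by
$$E_j=\mathbb E\,h_{\pi(o)}(S_j(P)),\qquad o\notin P .$$
By symmetry, this does not depend on $P$ or on the position $o$. We have
$$\tfrac\lambda2\,\mathbb E\|S_j(P)\|^2\le E_j,\qquad \mathbb E\|\nabla h_{\pi(o)}(S_j(P))\|^2\le2\Lambda E_j,\qquad E_0\le\tfrac\Lambda2\|y\|^2. \tag{2}$$
It suffices to show that $E_j\le23\vartheta E_{j-1}$.

*Reduction to Lemma 5.* Put $r_i=g_i-\nabla\varphi_i(0)$. A set as a subscript denotes the average over that set. The average of all the $r_i$ is $\bar g$, because $\sum_i\nabla\varphi_i(0)=0$. The direction in step 3 is therefore
$$\nabla h_i(x)-\xi_i+\beta,\qquad\text{where }\ \xi_i=r_i-r_R,\quad\beta=\bar g-r_R .$$
Conditionally on $\pi|_{P_1\cup P_2}$, the indices $i_1,\dots,i_m$ are drawn from $R$ without replacement, so Lemma 5 applies.

*Variance.* For $i\in R$, we have $r_i=\frac12(\nabla h_i(a)+\nabla h_i(b))$. These indices occupy positions outside both $P_1$ and $P_2$. By (2),
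$$\mathbb Ev\le\mathbb E\,\frac1{|R|}\sum_{i\in R}\|r_i\|^2\le2\Lambda E_{j-1}.$$

*Bias.* If $u=0$, then $\beta=0$. Otherwise,
$$\beta=\frac un\big(r_{U_1}+r_{U_2}-2r_R\big)=\frac un\Big[\big(\nabla h_{U_2}(a)-\nabla h_R(a)\big)+\big(\nabla h_{U_1}(b)-\nabla h_R(b)\big)\Big].$$
Condition on $\pi|_{P_1}$ only. Then $a$ is fixed. Each of $U_2$ and $R$ is a uniform subset of the complement of $U_1$, and each has at least $u$ elements. So $\nabla h_{U_2}(a)$ and $\nabla h_R(a)$ have the same conditional mean. By (F4) and (2), each has expected squared distance at most $2\Lambda E_{j-1}/u$ from that mean.

The same argument applies to $b$, conditioning on $\pi|_{P_2}$. Since $u\le n/4$ and $m\le n/4$ by (1),
$$\mathbb E\|\beta\|^2\le\frac{u^2}{n^2}\cdot16\cdot\frac{2\Lambda E_{j-1}}u\le\frac{2\Lambda E_{j-1}}m .$$

*Conclusion.* Exchanging the entry in position $o\notin P$ with $i_t$ does not change $x_{t-1}$. Hence $\mathbb Eh_{\pi(o)}(x_{t-1})=\mathbb Eh_{i_t}(x_{t-1})$. Convexity, Lemma 5, (1) and (2) now give
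$$E_j\le\Big(\frac2{\lambda\eta m}+20\eta\Lambda+\frac{4\Lambda}{\lambda m}\Big)E_{j-1}\le(22\vartheta+4\vartheta^2)E_{j-1}\le23\vartheta E_{j-1}.\qquad∎$$

With $\vartheta$ of order $2^{-J}$, the solver gains a factor $2^{-J^2}$ at a cost of $2^{O(J)}$. This is the source of the subpolynomial factor in Theorem 1.

### 3.3 Reusing the permutation

We call the solver inside an accelerated proximal point method [20, 24]. After each call, we add noise that is much larger than the solver's error but too small to affect convergence. Reusing randomness by perturbing accurate answers goes back to Saks and Zhou [25], and was developed for variance reduction in [11].

**Parameters.** Set
$$J=\Big\lceil\sqrt{2\log_2\big(24\ell\kappa^2\sqrt d/\delta\big)}\Big\rceil,\qquad\nu=n\,2^{-3J-13}.$$
If $\nu<1$, run Nesterov's method with full gradients. It takes $O(\sqrt\kappa\,\ell)\le2^{O(J)}\sqrt{\kappa/n}\,\ell$ passes, which proves the theorem in this case.

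Assume now that $\nu\ge1$, and choose
$$\lambda=\max\{\mu,L/\nu\},\qquad\Lambda=2L,\qquad m=\lfloor n/2^{J+1}\rfloor,\qquad\vartheta=2^{-J-5}.$$
Then $\lambda\le L$ and $\Lambda/\lambda\le2\nu\le\vartheta^2m$, so (1) holds.

Let $p(y)$ and $f_\lambda(y)$ be the minimizer and the minimum value of $f+\frac\lambda2\|\cdot-y\|^2$. Put $q=\sqrt{\mu/(\mu+\lambda)}$, and note that
$$q^{-2}\le\min\{2\kappa,\;2+\kappa/\nu\}.$$
We use the standard properties of the Moreau envelope $f_\lambda$. It is $\lambda$-smooth, $\lambda q^2$-strongly convex, and minimized at $x^*$. Moreover, $p(y)=y-\nabla f_\lambda(y)/\lambda$ and $\|y-p(y)\|\le\|y-x^*\|$.

Let $S^\pi(y)$ be the output of Section 3.2 for $\varphi_i=f_i+\frac\lambda2\|\cdot-y\|^2$, started at $y$. For every fixed $y$, Proposition 6 gives
$$\mathbb E_\pi\|S^\pi(y)-p(y)\|^2\le2\kappa\,2^{-J^2}\|y-x^*\|^2. \tag{3}$$

**The algorithm.** Put $K=\lceil2\ell/q\rceil$, $D_k^2=(1-q/2)^kD^2$ and $\sigma_k^2=qD_k^2/(2d)$. Start from $v_0=x_0$. For $k=0,\dots,K-1$, set
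$$y_k=\frac{x_k+qv_k}{1+q},\qquad x_{k+1}=S^\pi(y_k)+\sigma_kZ_k,\qquad v_{k+1}=x_k+\frac{x_{k+1}-x_k}q ,$$
where the $Z_k$ are independent standard Gaussian vectors. Return $x_K$. The number of passes is at most
$$3\cdot2^JK\le2^{O(J)}\big(1+\sqrt{\kappa/n}\big)\ell .$$

**The ideal process.** Replace $S^\pi$ by $p$. The resulting process is independent of $\pi$. Translate so that $x^*=0$, and define
$$\Phi(x,v)=f_\lambda(x)-f_\lambda(0)+\tfrac{\lambda q^2}2\|v\|^2 .$$

Consider first a step without noise, and write $g=\nabla f_\lambda(y)$. Since $q(v-y)=y-x$, we have $v^+=(1-q)v+qy-g/(q\lambda)$. By convexity of the squared norm,
$$\tfrac{\lambda q^2}2\|v^+\|^2\le\tfrac{\lambda q^2}2\big((1-q)\|v\|^2+q\|y\|^2\big)-\langle g,\,qy+(1-q)(y-x)\rangle+\frac{\|g\|^2}{2\lambda}.$$
Combine this with the three inequalities
$$\langle g,y\rangle\ge f_\lambda(y)-f_\lambda(0)+\tfrac{\lambda q^2}2\|y\|^2,\qquad\langle g,y-x\rangle\ge f_\lambda(y)-f_\lambda(x),\qquad f_\lambda(x^+)\le f_\lambda(y)-\frac{\|g\|^2}{2\lambda}.$$
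The result is Nesterov's inequality $\Phi(x^+,v^+)\le(1-q)\Phi(x,v)$.

The noise adds $\sigma_kZ_k$ to $x^+$ and $\sigma_kZ_k/q$ to $v^+$. It has mean zero, so it raises the expected potential by at most $\lambda d\sigma_k^2=\lambda qD_k^2/2$. Since $\Phi(x_0,v_0)\le\lambda D^2$, induction gives $\mathbb E\Phi(x_k,v_k)\le\lambda D_k^2$. The point $y_k$ is a convex combination of $x_k$ and $v_k$, so
$$\max\big\{\mathbb E\|x_k\|^2,\ \mathbb E\|y_k\|^2\big\}\le2D_k^2/q^2. \tag{4}$$
In particular, $\mathbb E\|x_K\|^2\le4\kappa e^{-\ell}D^2=\varepsilon\delta D^2/2$. By Markov's inequality, the ideal process fails with probability at most $\delta/2$.

**Comparing the two processes.** By Pinsker's inequality, the total variation distance between $N(a,\sigma^2I)$ and $N(b,\sigma^2I)$ is at most $\|a-b\|/(2\sigma)$.

Fix $\pi$, and couple the next iterates of the two processes maximally for as long as their histories agree. The probability that they ever differ is at most
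$$\sum_{k<K}\frac{\mathbb E\|S^\pi(y_k)-p(y_k)\|}{2\sigma_k},$$
where $y_k$ belongs to the **ideal** process. Its law does not depend on $\pi$. We may therefore average over $\pi$ using (3), and then apply (4). Since $K\le3\ell/q$ and $q^{-2}\le2\kappa$, the result is at most
$$K\sqrt{2\kappa d}\;q^{-3/2}\,2^{-J^2/2}\le12\,\ell\kappa^2\sqrt d\;2^{-J^2/2}\le\delta/2 .$$
The algorithm therefore fails with probability at most $\delta$. This proves Theorem 1. ∎

## 4. MISO under reshuffling: proof of Theorem 2

A pass of MISO tracks gradient descent on a function that may be nonconvex. We control it with a potential that combines the distance to $x^*$, a Moreau envelope, and the spread of the table. Moreau envelopes are used in a different way for permuted coordinate descent in [19].

### 4.1 One pass

Translate so that $x^*=0$. Put $h_i=D_{f_i}(\cdot,0)\ge0$, whose average is $h=f-f(0)$. Subtract $z_i^*$ from each table entry. This leaves the iterate unchanged and turns the update into $z_i\leftarrow x-\gamma\nabla h_i(x)$.

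Write
$$\eta=\gamma/n,\qquad\omega=\eta L\le c,\qquad\alpha=1+1/n .$$
We assume $c\le1/10$. No implied constant below depends on $c$, once $c$ is below an absolute threshold.

Condition on the table at the start of a pass, and let $x_0$ be its average. Define
$$\xi_i=\frac{z_i-x_0}n,\qquad V=\sum_i\|\xi_i\|^2 .$$
Then $\sum_i\xi_i=0$ and $\mathcal E=\alpha\|x_0\|^2+V$. Each entry is replaced exactly once during the pass, so
$$x_t=x_{t-1}+\tfrac1n(x_{t-1}-x_0)-\xi_{i_t}-g_t,\qquad g_t=\eta\nabla h_{i_t}(x_{t-1}). \tag{5}$$
By (F2), these maps are $\alpha$-Lipschitz. Put $G=\sum_t\mathbb E\|g_t\|^2$. Lemma 4, with $w_i(x)=\|\xi_i+\eta\nabla h_i(x)\|$, gives
$$\mathbb E\|x'_{t-1}-x_{t-1}\|^2\lesssim(V+G)/n. \tag{6}$$

Define the envelope
$$M(x)=\min_y\big\{\gamma h(y)+23\|y-x\|^2\big\},\qquad M_0=M(x_0).$$
Define also a deterministic reference trajectory, with $\bar x_0=x_0$, by
$$\bar x_t=\bar x_{t-1}-\tfrac1n\nabla\Gamma(\bar x_{t-1}),\qquad\Gamma(x)=\gamma h(x)-\tfrac12\|x-x_0\|^2 .$$
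Let $r=\max_{t\le n}\|\bar x_t-x_0\|$.

### 4.2 The reference trajectory makes progress

**Lemma 7.** We have $\gamma h(\bar x_n)+r^2/160\le M_0$ and $\eta\sum_{t=0}^{n-1}h(\bar x_t)\lesssim M_0$.

*Proof.* Let $y$ attain the minimum defining $M_0$, and put $\rho=\|y-x_0\|$. Smoothness and $\omega\le1/10$ give
$$\Gamma(\bar x_t)\le\Gamma(\bar x_{t-1})-0.95\,n\|\bar x_t-\bar x_{t-1}\|^2. \tag{7}$$
Convexity of $h$ gives $\Gamma(y)\ge\Gamma(x)+\langle\nabla\Gamma(x),y-x\rangle-\frac12\|y-x\|^2$. Expanding the square and using (7),
$$\|\bar x_t-y\|^2\le\alpha\|\bar x_{t-1}-y\|^2+\tfrac2n\big(\Gamma(y)-\Gamma(\bar x_t)\big). \tag{8}$$
Since $\Gamma(\bar x_t)$ is nonincreasing, unrolling (8) gives
$$\|\bar x_t-y\|^2\le\alpha^t\rho^2+2(\alpha^t-1)\big(\Gamma(y)-\Gamma(\bar x_t)\big). \tag{9}$$

Put $\Delta_t=\Gamma(y)+2\rho^2-\Gamma(\bar x_t)$, which is nondecreasing in $t$. Let $m=\lfloor n/2\rfloor$ and $\tau=m/n\in[\frac13,\frac12]$. Since $\alpha^m\ge4/3$, we have $\alpha^m\le4(\alpha^m-1)$. Thus (9) shows that $\Delta_m\ge0$ and
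$$\|\bar x_m-y\|^2\le2(e^\tau-1)\Delta_m .$$
By (7),
$$\|\bar x_n-\bar x_m\|^2\le\frac{1-\tau}{0.95}(\Delta_n-\Delta_m).$$
The triangle and Cauchy–Schwarz inequalities give
$$\|\bar x_n-y\|^2\le\Big(2(e^\tau-1)+\frac{1-\tau}{0.95}\Big)\Delta_n\le1.85\,\Delta_n .$$
Here the bracket increases with $\tau$ and is below $1.83$ at $\tau=1/2$. By Young's inequality,
$$\|\bar x_n-x_0\|^2\le\tfrac{41}{40}\|\bar x_n-y\|^2+41\rho^2\le1.9\Delta_n+41\rho^2 .$$
Therefore
$$\gamma h(\bar x_n)=\gamma h(y)+\tfrac32\rho^2-\Delta_n+\tfrac12\|\bar x_n-x_0\|^2\le M_0-\rho^2-\Delta_n/20 .$$
By (9), $r^2\le2\rho^2+2e\rho^2+4(e-1)\Delta_n\le8(\rho^2+\Delta_n)$. This proves the first claim.

Summing (8) over $t$ gives $\eta\sum_{t=1}^nh(\bar x_t)\lesssim\gamma h(y)+\rho^2+r^2\lesssim M_0$. Finally, (F3) gives $\eta h(x_0)\le2\eta h(y)+\omega\rho^2\lesssim M_0$. ∎

### 4.3 MISO follows the reference trajectory

Put $\mathcal N=V+\omega M_0$.

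**Lemma 8.** If $c$ is small enough, then
$$\max_{t\le n}\mathbb E\|x_t-\bar x_t\|^2\lesssim\mathcal N,\qquad G\lesssim\omega(M_0+V).$$

*Proof.* Define
$$v_t=x_t-\bar x_t,\qquad q_t=g_t-\eta\nabla h_{i_t}(\bar x_{t-1}),\qquad\zeta_{t,i}=\xi_i+\eta\nabla h_i(\bar x_{t-1})-\eta\nabla h(\bar x_{t-1}).$$
Then $v_0=0$ and $v_t=\alpha v_{t-1}-q_t-\zeta_{t,i_t}$. Let $Q=\sum_t\mathbb E\|q_t\|^2$.

By (F3) and Lemma 7, $\sum_t\mathbb E\|\eta\nabla h_{i_t}(\bar x_{t-1})\|^2\lesssim\omega M_0$. Hence
$$\sum_t\mathbb E\|\zeta_{t,i_t}\|^2\lesssim\mathcal N,\qquad G\lesssim Q+\omega M_0. \tag{10}$$
For each $t$, the vectors $\zeta_{t,i}$ are deterministic and sum to zero. So (6) and (10) give
$$\sum_t\big|\mathbb E\langle v_{t-1},\zeta_{t,i_t}\rangle\big|=\sum_t\big|\mathbb E\langle x_{t-1}-x'_{t-1},\zeta_{t,i_t}\rangle\big|\lesssim\sqrt{(V+G)\mathcal N}\lesssim\mathcal N+Q .$$
By (F1), $\langle v_{t-1},q_t\rangle\ge\|q_t\|^2/\omega$. Expanding $\|v_t\|^2$ therefore yields
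$$\mathbb E\|v_t\|^2+\tfrac2\omega\mathbb E\|q_t\|^2\le\alpha^2\,\mathbb E\|v_{t-1}\|^2+s_t,$$
where $s_t\ge0$ and $\sum_ts_t\lesssim\mathcal N+Q$. Since $\alpha^{2n}\le e^2$, unrolling gives
$$\max_t\mathbb E\|v_t\|^2+Q/\omega\lesssim\mathcal N+Q .$$
For small $c$, the term $Q$ on the right is absorbed on the left. This proves the first claim and shows that $Q\lesssim\omega\mathcal N$. The second claim follows from (10). ∎

Together with (6), the lemma gives
$$\mathbb E\|x'_{t-1}-x_{t-1}\|^2\lesssim\mathcal N/n,\qquad\mathbb E\|x_t-x_0\|^2\lesssim r^2+\mathcal N. \tag{11}$$

### 4.4 The three parts of the potential

**The envelope.** Use $y=\bar x_n$ in the definition of $M(x_n)$. Lemmas 7 and 8 give
$$\mathbb EM(x_n)\le M_0-r^2/160+O(\mathcal N). \tag{12}$$

**The distance.** Put $u_t=\mathbb E\|x_t\|^2-\|x_0\|^2$ and $H=\eta\sum_{t=1}^n\mathbb Eh(x_{t-1})$. By (5),
$$u_t=\alpha u_{t-1}+\tfrac1n\mathbb E\|x_{t-1}-x_0\|^2-2\mathbb E\langle x_{t-1},\xi_{i_t}+g_t\rangle+\mathbb E\|x_t-x_{t-1}\|^2 .$$
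By (11), we have $|\mathbb E\langle x_{t-1},\xi_{i_t}\rangle|\lesssim\mathcal N/n$. By (5), (11) and Lemma 8, we have $\sum_t\mathbb E\|x_t-x_{t-1}\|^2\lesssim r^2+\mathcal N$. Convexity, (F3) and (11) give
$$2\mathbb E\langle x_{t-1},g_t\rangle\ge2\eta\,\mathbb Eh_{i_t}(x_{t-1})\ge\eta\,\mathbb Eh_{i_t}(x'_{t-1})-O(\mathcal N/n)=\eta\,\mathbb Eh(x_{t-1})-O(\mathcal N/n).$$
Unrolling, with $1\le\alpha^t\le e$, gives $u_n\le-H+O(r^2+\mathcal N)$.

Next use $y=x_{t-1}$ in the definition of $M_0$ and average over $t$. This gives $M_0\le H+O(r^2+\mathcal N)$. Consequently,
$$\mathbb E\|x_n\|^2\le\|x_0\|^2-\tfrac12(M_0+H)+O(r^2+\mathcal N). \tag{13}$$

**The table.** Let $V^+$ be the value of $V$ for the next pass. The new entries are $x_{t-1}-ng_t$. Their squared spread about their mean is at most their squared spread about $x_0$. By (5),
$$x_t-x_0=-\sum_{s\le t}\alpha^{t-s}(\xi_{i_s}+g_s).$$
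Hence $V^+\le\sum_t\|A_t+B_t\|^2$, where
$$A_t=\frac1n\sum_{s<t}\alpha^{t-1-s}\xi_{i_s},\qquad B_t=g_t+\frac1n\sum_{s<t}\alpha^{t-1-s}g_s .$$
Cauchy–Schwarz gives $\sum_t\mathbb E\|B_t\|^2\le(1+e)^2G$. By (F4),
$$\sum_t\mathbb E\|A_t\|^2\le\frac V{n^3}\sum_{t=0}^{n-1}\frac{\alpha^{2t}-1}{\alpha^2-1}\le\frac V{2n}\int_0^1(e^{2s}-1)\,ds\le\frac{1.1\,V}n .$$
Using $\|A+B\|^2\le\frac43\|A\|^2+4\|B\|^2$ and Lemma 8, we obtain
$$\mathbb EV^+\le\frac3{2n}V+O\big(\omega(M_0+V)\big). \tag{14}$$
Since $n\ge2$, the coefficient $3/(2n)$ is at most $3/4$.

### 4.5 Conclusion

Let $\Psi=\|x_0\|^2+C_1M_0+C_2V$, and let $\Psi^+$ be its value after the pass. Choose the absolute constants in the following order.

1. Choose $C_1$ so that $C_1$ times (12) cancels the $r^2$ term in (13).
2. Choose $C_2$ so that the decrease $C_2V/4$ from (14) exceeds the resulting $O(V)$ terms by at least $V$.
3. Choose $c$ so that all remaining $O(\omega(M_0+V))$ terms total at most $(M_0+V)/4$.

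Then
$$\mathbb E\Psi^+\le\Psi-\tfrac14(M_0+V+H). \tag{15}$$
Since $0\le M_0\le23\|x_0\|^2$, we have $\Psi\asymp\mathcal E$.

*Part (a).* Sum (15) over $k$ passes and apply Jensen's inequality.

*Part (b).* Since $h(y)\ge\frac\mu2\|y\|^2$, we have $M_0\ge\frac14\min\{1,\gamma\mu\}\|x_0\|^2$. Thus $M_0+V\gtrsim\min\{1,\gamma\mu\}\Psi$, and (15) gives the claim.

*Part (c).* Here $\omega=(\gamma\mu)^{-2}=(\kappa/n)^{2/3}\ge1/n$. For large $C$, we have $\omega\le c$ and $\gamma\mu\ge2$. By (F2),
$$\|\bar x_t\|\le\Big(1-\frac{\gamma\mu-1}n\Big)\|\bar x_{t-1}\|+\frac{\|x_0\|}n,$$
so $\|\bar x_n\|\le4\|x_0\|/(\gamma\mu)$. Lemma 8 and (14) now give
$$\mathbb E\|x_n\|^2\lesssim\omega\|x_0\|^2+V,\qquad\mathbb EV^+\lesssim\omega(\|x_0\|^2+V).$$
Applying these bounds twice gives $\mathbb E\mathcal E_{k+2}\lesssim\omega\,\mathbb E\mathcal E_k$. This proves Theorem 2. ∎

### 4.6 MISO needs the fresh shuffles

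The next result shows why Theorem 1 requires a different algorithm.

**Proposition 9.** Let every $f_i$ equal the same quadratic on $\mathbb R^2$, with Hessian eigenvalues $\mu$ and $L$ and minimizer $0$. For every $n\ge2$, every fixed order and every $\gamma>0$, one pass of MISO is a linear map on tables with spectral radius at least $1-O(\kappa^{-1/2})$.

*Proof.* We may assume that $\kappa$ is large. Along an eigendirection with eigenvalue $\lambda$, the iterates satisfy
$$x_t=\frac{1-\gamma\lambda}n\sum_{j=1}^nx_{t-j}\qquad(t\ge n).$$
Each root $\zeta$ of $1=\frac{1-\gamma\lambda}n\sum_{j=1}^n\zeta^{-j}$ gives an eigenvalue $\zeta^n$ of the pass.

If $\gamma\mu\le\kappa^{-1/2}$, take $\lambda=\mu$. There is a root $\zeta\in(0,1)$, and the AM–GM inequality gives $\zeta^n\ge\zeta^{n+1}\ge(1-\gamma\mu)^2$.

Otherwise take $\lambda=L$, and put $\beta=\gamma L-1\ge\sqrt\kappa-1$. For $\zeta=e^{s/n}\ne1$, the equation becomes
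$$e^{-s}-1=n(e^{s/n}-1)/\beta .$$
On the disc $|s-2\pi\mathrm i|\le1$, the right side is $O(1/\beta)$, uniformly in $n$. Rouché's theorem gives a root within $O(1/\beta)$ of $2\pi\mathrm i$. For this root, $\zeta\ne1$ and $|\zeta^n|\ge1-O(1/\beta)$. ∎

## 5. Acceleration under reshuffling: proof of Theorem 3

The method uses the momentum coupling of Katyusha and MiG [5, 26], with weights as in [8].

Its state is $(x,z,A)$, where $x\in\operatorname{dom}\psi$ and $A>0$. Set
$$a=\sqrt{\frac{nA}{12L}},\qquad A^+=A+a,\qquad\theta=\frac a{A^+},\qquad\eta=\frac an .$$
These choices give $\eta\theta L=(1-\theta)/12$.

A **stage** consists of two passes. The first computes and stores every $\nabla f_i(x)$. The second starts from $z_0=z$ and, writing $y_t=(1-\theta)x+\theta z_t$, runs
$$z_t=\operatorname{prox}_{\eta\psi}\Big(z_{t-1}-\eta\big[\nabla f_{i_t}(y_{t-1})-\nabla f_{i_t}(x)+\nabla f(x)\big]\Big).$$
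The new state is $x^+=\frac1n\sum_{t=1}^ny_t$, $z^+=z_n$ and $A^+$.

**Lemma 10.** Conditionally on the current state,
$$\mathbb E\Big[A^+(F(x^+)-F^*)+\tfrac12\|z^+-x^*\|^2\Big]\le A(F(x)-F^*)+\tfrac12\|z-x^*\|^2 .$$

*Proof.* Let $h_i=D_{f_i}(\cdot,x)$, let $h$ be their average, and put $\chi=F-h$. Then $\chi$ is $\psi$ plus an affine function, and $\chi(x)=F(x)$. With $g_t=\nabla h_{i_t}(y_{t-1})$, the update is
$$z_t=\operatorname{prox}_{\eta\chi}(z_{t-1}-\eta g_t).$$
Define
$$G=\sum_t\mathbb E\|g_t\|^2,\qquad X=\sum_t\mathbb E\|z_t-z_{t-1}\|^2,\qquad Y=\tfrac12\|z-x^*\|^2-\tfrac12\mathbb E\|z_n-x^*\|^2 .$$

*The proximal step.* The optimality condition for $z_t$ gives
$$\eta\big[\chi(z_t)-\chi(x^*)+\langle g_t,z_t-x^*\rangle\big]\le\tfrac12\|z_{t-1}-x^*\|^2-\tfrac12\|z_t-x^*\|^2-\tfrac12\|z_t-z_{t-1}\|^2 .$$
Use $\eta\langle g_t,z_{t-1}-z_t\rangle\le\frac14\|z_t-z_{t-1}\|^2+\eta^2\|g_t\|^2$ and sum over $t$:
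$$\eta\sum_t\mathbb E\big[\chi(z_t)-\chi(x^*)+\langle g_t,z_{t-1}-x^*\rangle\big]\le Y-X/4+\eta^2G. \tag{16}$$

*Convexity.* We have $\theta(z_{t-1}-x^*)=\theta(y_{t-1}-x^*)+(1-\theta)(y_{t-1}-x)$. Apply convexity to the first term. Apply (F1) to the second, using $h_i(x)=0$ and $\nabla h_i(x)=0$. Since $\frac{\eta(1-\theta)}{2L\theta}=6\eta^2$, this gives
$$\eta\langle g_t,z_{t-1}-x^*\rangle\ge\frac\eta\theta h_{i_t}(y_{t-1})-\eta h_{i_t}(x^*)+6\eta^2\|g_t\|^2. \tag{17}$$

*Decoupling.* Each update is a proximal gradient step for the convex, $\theta L$-smooth function $z\mapsto\theta^{-1}h_i((1-\theta)x+\theta z)$. It is therefore nonexpansive, and Lemma 4 applies with $\alpha=1$ and $W=\eta^2G$.

For each $t$, let $z'$ be the copy that is independent of $i_t$, and put $\Delta_t=z'_t-z_{t-1}$. The increment $z'_t-z'_{t-1}$ has the same law as $z_t-z_{t-1}$, so
$$S:=\sum_t\mathbb E\|\Delta_t\|^2\le2X+8\eta^2G .$$
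Independence gives $\mathbb Eh(y_t)=\mathbb Eh_{i_t}(y_{t-1}+\theta\Delta_t)$. By smoothness,
$$\frac\eta\theta\sum_t\mathbb E\big[h(y_t)-h_{i_t}(y_{t-1})\big]\le\eta\sqrt{GS}+\frac S{24}\le4\eta^2G+\frac S8\le\frac X4+5\eta^2G. \tag{18}$$

*Combining the bounds.* In (16)–(18), the terms in $X$ and $G$ cancel. Since $\mathbb Eh_{i_t}(x^*)=h(x^*)$, we get
$$\frac\eta\theta\sum_t\mathbb E\big[h(y_t)+\theta\chi(z_t)-\theta F^*\big]\le Y .$$
Convexity of $\chi$ gives $F(y_t)\le h(y_t)+\theta\chi(z_t)+(1-\theta)F(x)$. The lemma follows from Jensen's inequality, $n\eta/\theta=A^+$ and $(1-\theta)A^+=A$. ∎

Let $A_k$ be the weight after $k$ stages, and put $b_k=12LA_k/n$. Then $b_{k+1}=b_k+\sqrt{b_k}$. In particular,
$$b_k\ge\tfrac19\quad\Longrightarrow\quad\sqrt{b_{k+1}}\ge\sqrt{b_k}+\tfrac13. \tag{19}$$

*Part (a).* Start with $z=x$ and $A_0=1/\mu$, so that $b_0=12\kappa/n$. By strong convexity, the initial potential is at most $2A_0(F(x)-F^*)$. Thus $k$ stages multiply the expected gap by at most $2b_0/b_k$. There are two cases.

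- If $b_0\le1/9$, one stage gives the factor $2/(1+b_0^{-1/2})\le1/2$.
- If $b_0>1/9$, then by (19), $\lceil3\sqrt{b_0}\rceil=O(\sqrt{\kappa/n})$ stages give the factor $1/2$.

Restarting after this many stages proves (a).

*Part (b).* Use one pass to set $x=z=\operatorname{prox}_{\psi/L}(x_0-\nabla f(x_0)/L)$, and take $A_0=1/L$. The standard proximal gradient inequality bounds the initial potential by $\frac12\|x_0-x^*\|^2$.

Since $b_0=12/n$ and $b_{k+1}\ge\sqrt{b_k}$, we have $b_k\ge1/2$ after $\lceil\log_2\log_2n\rceil$ stages. After $j$ further stages, (19) gives $A\ge nj^2/(108L)$. The expected gap is then at most $54L\|x_0-x^*\|^2/(nj^2)$. This proves Theorem 3. ∎

## 6. What remains open

Theorem 1 determines the single-shuffle complexity up to a subpolynomial factor when the dimension is polynomial. I do not know whether that factor can be made polylogarithmic, or whether any dependence on $d$ is necessary. Theorems 2 and 3 are dimension-free. All three proofs use convexity of the components.
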